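\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linktocpage,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Bir}{\mathrm{Bir}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\ka}{k^{\mathrm{a}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\theoremstyle{definition}
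\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Elliptic birational maps over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A birational map is elliptic if the degrees of its iterates are bounded. Blanc and D\'eserti proved that every elliptic map of infinite order of the complex plane is conjugate to a projective transformation.

We classify these maps up to conjugacy over every field, including imperfect fields and characteristic $2$, and describe their centralisers. They are all linearisable if and only if the field has no quadratic extension or is algebraic over a finite field. Over $\R$ or $\Q$, their conjugacy classes depend on arbitrarily many parameters, and the Picard number needed to turn them into automorphisms is unbounded.

Over an algebraically closed field, we reduce the classification in any dimension to maps of finite order in smaller dimension. This completes it for $\p^3_\C$.

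\noindent{\it 2020 Mathematics Subject Classification. --- 14E07, 14J26, 14L30}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be a field. An element $\phi$ of the Cremona group $\Bir(\p^n_k)$ is given by $n+1$ coprime forms over $k$, whose common degree is written $\deg\phi$. The map $\phi$ is \emph{elliptic} if the sequence $\{\deg\phi^j\}_{j\ge0}$ is bounded. It is \emph{linearisable} if it is conjugate to an element of $\PGL(n+1,k)$. Conjugacy always means conjugacy over $k$. A birational self-map of a $k$-rational variety defines a conjugacy class in the Cremona group, and we use such maps as normal forms.

Blanc and D\'eserti \cite[Theorem A]{BD} showed that if $k$ is algebraically closed of characteristic zero, an elliptic element of infinite order of $\Bir(\p^2_k)$ is conjugate to $(\alpha x,\beta y)$ or to $(\alpha x,y+1)$. The conjugacy classes of these maps had been determined in \cite{Bl06}. Our main purpose is to remove all assumptions on $k$.

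\medskip

A new family of maps then appears. Let $L/k$ be a separable quadratic extension, with conjugation $u\mapsto\bar u$, norm $\N(u)=u\bar u$ and norm-one torus $T_L$. Let $q$ be a form in $v=(v_0,v_1)$ which is
\begin{itemize}
\item either the constant $1$,
\item or the norm form of a $k$-algebra $E$, where $E$ is $k\times k$ or a quadratic field extension of $k$ (possibly inseparable) not isomorphic to $L$.
\end{itemize}
Identify $L$ with the affine plane over $k$, and let $S_q$ be the surface $\N(u)=q(v)$. In the first case this means $\p^1\times T_L$, and in the second case a quadric of $\p^3$. We call \emph{twisted rotation} a birational map of $S_q$ of the form
\begin{equation}\label{eq:rot}
(v,u)\dashrightarrow\Big(s(v),\ c_0\,\frac{R(v)}{\bar R(v)}\,u\Big),
\end{equation}
where
\begin{itemize}
\item $s\in\GL(2,k)$ induces an element $\sigma\in\PGL(2,k)$ of finite order;
\item $c_0\in L^*$ satisfies $q\circ s=\N(c_0)\,q$;
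\item $R$ is a squarefree binary form over $L$, possibly constant. Its zeros, viewed as closed points of $\p^1_L$, lie in distinct $\sigma$-orbits, and for each zero $p$ the point $\bar p$ is different from $p$ and lies in the orbit of $p$.
\end{itemize}
The classification reads as follows (Propositions~\ref{Pro:Easy} and~\ref{Pro:Normal}).

\begin{theoalph}\label{ThmA}
Let $k$ be any field, and let $\phi\in\Bir(\p^2_k)$ be elliptic of infinite order. Then $\phi$ is conjugate to a map of exactly one of the following types, where $\sigma$ denotes an element of finite order of $\PGL(2,k)$:
\begin{enumerate}
\item the translation of a group $A$ by an element $g\in A(k)$ whose powers are Zariski dense, where $A$ is a two-dimensional torus or, in characteristic zero, the product of $\Ga$ and a one-dimensional torus;
\item $(t,y)\mapsto(\sigma(t),y+1)$, in characteristic zero;
\item $(t,y)\mapsto(\sigma(t),\alpha y)$ with $\alpha\in k^*$ of infinite order, or a linear automorphism of $\A^2$ some power of which is a homothety of infinite order;
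\item a twisted rotation of infinite order.
\end{enumerate}
Conversely, all these maps define elliptic elements of infinite order of $\Bir(\p^2_k)$.
\end{theoalph}

A map of type (2), (3) or (4) acts on a pencil of curves by some $\sigma\in\PGL(2,k)$ of finite order $m$; for linear maps this is the pencil of lines through the origin. In types (3) and (4), $\phi^m$ acts on the members of the pencil as multiplication by a constant $\gamma$, which belongs to $k^*$ and to $T_L(k)$ respectively. The conjugacy problem has the following solution (Propositions~\ref{Pro:Easy} and~\ref{Pro:Conj}), which also gives the centralisers (Corollary~\ref{Cor:Cent}).

\begin{theoalph}\label{ThmB}
Two maps $\phi,\phi'$ of the same type are conjugate if and only if, according to the type:
\begin{enumerate}
\item some isomorphism of $k$-groups $A\to A'$ sends $g$ to $g'$;
\item $\sigma$ and $\sigma'$ are conjugate in $\PGL(2,k)$;
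\item $\sigma$ and $\sigma'$ are conjugate in $\PGL(2,k)$, and $\gamma'=\gamma^{\pm1}$;
\item a $k$-isomorphism $L\to L'$ and an element of $\PGL(2,k)$ carry the following data of $\phi$ to those of $\phi'$: the elements $\sigma$ and $\gamma$, the class of $q(1,t)$ in $k(t)^*/\N(L(t)^*)$, the set of $\sigma$-orbits of the zeros of $R$, and the multipliers at the fixed points of $\sigma$, defined in \S\ref{Sub:Rot}.
\end{enumerate}
\end{theoalph}

As a first application we list the linearisable maps (Proposition~\ref{Pro:Lin}) and find the exact range of validity of the linearisation theorem of \cite{BD}.

\begin{theoalph}\label{ThmC}
All elliptic elements of infinite order of $\Bir(\p^2_k)$ are linearisable if and only if $k$ has no quadratic extension or is algebraic over a finite field. In the latter case there are no such elements.
\end{theoalph}

The proof over $\C$ begins by making $\phi$ an automorphism of $\p^2$ or of a Hirzebruch surface \cite[Proposition 2.1]{BD}. Over $\R$, or over a number field, no bounded family of surfaces can play this role (Proposition~\ref{Pro:Picard}).

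\begin{theoalph}\label{ThmD}
Assume that $k$ has a separable quadratic extension and is not algebraic over a finite field. For every $\ell\ge1$ there is an elliptic element of infinite order of $\Bir(\p^2_k)$ which is not conjugate to an automorphism of any smooth projective surface of geometric Picard number less than $2\ell$. These elements can be chosen to have the same square.
\end{theoalph}

The first step of our method works in any dimension (\S\ref{Sub:Split}).

\begin{theoalph}\label{ThmE}
Let $k$ be algebraically closed, and let $\phi\in\Bir(\p^n_k)$ be elliptic of infinite order. Then $\phi$ is conjugate to a product map
$$Y\times A\dashrightarrow Y\times A,\qquad (x,y)\dashrightarrow(\sigma(x),a\cdot y).$$
Here $\sigma\in\Bir(Y)$ has finite order $m$, the group $A$ is $\Gm^r$ or, in characteristic zero, $\Gm^{r-1}\times\Ga$, with $r\ge1$, and the powers of $a$ are dense in $A$. Two such products are conjugate if and only if $\sigma$ and $\sigma'$ are birationally conjugate and some isomorphism $A\to A'$ sends $a^m$ to $(a')^m$.

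If $n=3$, then $\phi$ is linearisable, or is conjugate to $(\sigma(x_1,x_2),\alpha x_3)$ or to $(\sigma(x_1,x_2),x_3+1)$, with $\sigma\in\Bir(\p^2_k)$ of finite order.
\end{theoalph}

The conjugacy classes of elements of finite order of $\Bir(\p^2_\C)$ are described in \cite{Bl11}. Theorem~\ref{ThmE} therefore classifies the elliptic elements of infinite order of $\Bir(\p^3_\C)$.

\medskip

Over non-closed fields, the closest earlier results are the classifications of the maximal infinite algebraic subgroups of $\Bir(\p^2_k)$, by Robayo and Zimmermann for $k=\R$ \cite{RZ} and by Schneider and Zimmermann for $k$ perfect \cite{SZ}. Conic bundles with an action of a non-split torus occur in their lists. Our concern is the conjugacy of individual elements, and we do not use these classifications. The decomposition $Y\times A$ for a connected group goes back to Rosenlicht \cite{Ro}, and Popov \cite{Po} applied it to tori of Cremona groups. Theorem~\ref{ThmE} adds to it the group of components and the conjugacy criterion. Finally, Lemma~\ref{Lem:Isk} is due to Iskovskikh for perfect fields \cite{Is}, and its proof follows the Noether--Fano method.

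\begin{rem}
We do not obtain a list in every dimension over every field. For $n\ge3$ we do not treat non-split tori. For $n\ge4$ we do not determine which varieties $Y$ occur in Theorem~\ref{ThmE}. Over $\C$ they can be non-rational as soon as $n\ge5$ \cite{Po}.
\end{rem}

\section{The algebraic group of an elliptic map}

Varieties are geometrically integral, and $\ka$ is an algebraic closure of $k$. We use L\"uroth's theorem in the following form, valid over any field: an intermediate field of $k(x_1,\dots,x_n)/k$ of transcendence degree one is generated by one element.

\subsection{Construction}

\begin{lem}\label{Lem:Finite}
If $\phi\in\Bir(\p^n_k)$ is elliptic, the field $k(\p^n)$ is generated by a finite-dimensional $k$-subspace $W$ which is stable under $\phi^*$.
\end{lem}

\begin{proof}
Call a rational function \emph{finite} if it is killed by a non-zero polynomial in $\phi^*$ with constant coefficients. A function which is finite for a power of $\phi$ is finite for $\phi$. We must show that the finite functions generate $k(\p^n)$.

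We first work over $\ka$. Since $\deg\phi^{-j}\le(\deg\phi^j)^{n-1}$, the group generated by $\phi$ has bounded degree. Its closure is thus a linear algebraic group acting rationally on $\p^n$ \cite[\S2.6]{BF}. The neutral component $H$ of this group is commutative and contains a power of $\phi$. By the theorems of Weil \cite{We} and Sumihiro \cite{Su}, a rational action of a connected linear group is birationally equivalent to its action on a subvariety of $\p(V)$, for some representation $V$. We may assume that the subvariety spans $\p(V)$. As $H$ is commutative, it has an eigenvector $l_0\in V^\vee$. The functions $l/l_0$, with $l\in V^\vee$, are finite and generate $\ka(\p^n)$.

Now $\ka(\p^n)=k(\p^n)\otimes_k\ka$, and every non-zero polynomial over $\ka$ divides a non-zero polynomial over $k$. The coordinates of a finite function in a $k$-basis of $\ka$ are therefore finite. The subfield $F\subset k(\p^n)$ generated by the finite functions thus satisfies $F\otimes_k\ka=\ka(\p^n)$, so $F=k(\p^n)$.
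\end{proof}

Let $X\subset W^\vee$ be the spectrum of the algebra $k[W]$ generated by $W$. Then $\phi$ is conjugate to the restriction to $X$ of an element $g\in\GL(W^\vee)$. Let $G$ be the Zariski closure of the group generated by $g$. It is a commutative $k$-group acting faithfully on $X$. Its $k$-points are dense, so it is smooth and its formation commutes with field extensions. We use the following notation throughout:
$$A=G^0,\qquad m=\text{the order of $g$ in }G/A,\qquad\gamma=g^m\in A(k).$$
The powers of $\gamma$ are dense in $A$. The map $\phi$ has infinite order if and only if $\dim A\ge1$. In this case $k$ is not algebraic over a finite field, and in particular is infinite.

\begin{lem}\label{Lem:G}
\begin{enumerate}
\item A birational map conjugating $\phi$ to $\phi'$ is equivariant for an isomorphism $G\to G'$ which sends $g$ to $g'$.
\item The group $A$ is a torus or, in characteristic zero, the product of a torus and $\Ga$.
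\end{enumerate}
\end{lem}

\begin{proof}
(1) It suffices to see that $G$ does not depend on $W$, and for this to compare two choices $W\subset W'$. The restriction $G'\to G$ has dense image, so it is surjective. Its scheme-theoretic kernel is trivial, because every element of $W'$ is a quotient of two elements of $k[W]$. Hence it is an isomorphism.

(2) In characteristic zero, the Jordan decomposition of $g$ writes $G$ as the product of a group of multiplicative type and a group which is trivial or $\Ga$. In positive characteristic, a power of $g$ is diagonalisable over $\ka$.
\end{proof}

For example, if $\phi$ is the translation by $g$ of a connected commutative linear group $H$, then $G$ is the closure of the powers of $g$ in $H$. This is seen by choosing for $W$ an $H$-stable subspace which generates $k[H]$.

\subsection{The split case}\label{Sub:Split}

We say that $A$ is \emph{split} if it is $\Gm^r$ or $\Gm^{r-1}\times\Ga$. Its group law is written multiplicatively.

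\begin{pro}\label{Pro:Split}
Let $k$ be any field, and let $\phi\in\Bir(\p^n_k)$ be elliptic with $A$ split.
\begin{enumerate}
\item The variety $X$ is $A$-equivariantly birational to a product $Y\times A$, on which
$$\phi(x,y)=(\sigma(x),c(x)\cdot y).$$
Here $\sigma\in\Bir(Y)$ has order exactly $m$, and $c\in A(k(Y))$ satisfies $\prod_{i=0}^{m-1}c\circ\sigma^i=\gamma$.
\item Two such maps are conjugate if and only if there are a birational map $Y\dashrightarrow Y'$ conjugating $\sigma$ to $\sigma'$ and an isomorphism $A\to A'$ sending $\gamma$ to $\gamma'$. Every such pair of maps is induced by a conjugacy.
\item If $\gamma=a^m$ with $a\in A(k)$, one can take $c=a$.
\end{enumerate}
\end{pro}

\begin{proof}
(1) Let $T$ be the maximal torus of $A$. The weights of $T$ on $W$ generate its character group, since the action is faithful. Each weight space contains a non-zero function fixed by the unipotent part of $A$. Suitable Laurent monomials in these functions define an $A$-equivariant rational map $X\dashrightarrow T$.

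If $A$ has a factor $\Ga$, it acts non-trivially on some weight space. This space then contains functions $f_1\ne0$ and $f_2$ on which $z\in\Ga$ acts by $f_1\mapsto f_1$ and $f_2\mapsto f_2+zf_1$. The quotient $f_2/f_1$ is an equivariant rational map to $\Ga$.

We obtain an equivariant morphism $y\colon U\to A$, where $U\subset X$ is open, dense and $A$-stable. Then $U\simeq Y\times A$ with $Y=y^{-1}(1)$. As $\phi$ commutes with $A$, it has the stated form. The equality $g^m=\gamma$ gives $\sigma^m=\mathrm{id}$ and the product formula.

Suppose that $\sigma^j=\mathrm{id}$. Then $\phi^j=(x,c_j(x)\cdot y)$ with $c_j^m=\gamma^j$. The field $k$ is algebraically closed in $k(Y)$, and $\Ga$ occurs only in characteristic zero, so $c_j\in A(k)$. Hence $g^j\in A$, and $m$ divides $j$.

(2), (3) The conditions in (2) are necessary by Lemma~\ref{Lem:G}, since $k(Y)$ is the field of $A$-invariants. For the other assertions, it suffices to compare two maps with the same $Y,\sigma,A,\gamma$, given by $c$ and $c'$. The element $c'/c$ has norm $1$ for the cyclic extension $k(Y)/k(Y)^\sigma$, which has degree $m$. By Hilbert's Theorem~90, in its multiplicative and additive forms, $c'/c=(h\circ\sigma)/h$ for some $h\in A(k(Y))$. The map $(x,h(x)\cdot y)$ conjugates the first map to the second.
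\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmE}]
Over an algebraically closed field, $A$ is split and $A(k)$ is divisible. The first part thus follows from Proposition~\ref{Pro:Split}.

Let $n=3$. Then $\dim Y=3-r\le2$, and $Y$ is separably unirational because $Y\times A$ is rational. Hence $Y$ is rational, by the theorems of L\"uroth and Castelnuovo (see \cite{Za} for positive characteristic). If $r=1$, we obtain the two forms of the statement. If $r\ge2$, then either $Y$ is a point or $\sigma$ is conjugate to an affine map of the line. In both cases $\phi$ is conjugate to an affine map of $\A^3$.
\end{proof}

\section{Elliptic maps of the plane}

In this section $k$ is arbitrary and $\phi\in\Bir(\p^2_k)$ is elliptic of infinite order. Proposition~\ref{Pro:Split}, applied over $\ka$, shows that $\dim A\le2$. By Lemma~\ref{Lem:G} there are four mutually exclusive cases:
$$\dim A=2,\qquad A\simeq\Ga,\qquad A\simeq\Gm,\qquad A\simeq T_L,$$
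where $L/k$ is a separable quadratic extension. They will give the four types of Theorem~\ref{ThmA}.

\subsection{Classification of the first three types}

\begin{pro}\label{Pro:Easy}
The first three cases correspond to the types $(1)$, $(2)$, $(3)$ of Theorem~$\ref{ThmA}$, and Theorem~$\ref{ThmB}$ holds for them. In the third case, let $s\in\GL(2,k)$ be a lift of $\sigma$ and write $s^m=\beta\cdot\mathrm{id}$. Then
\begin{equation}\label{eq:gamma}
\gamma\in (k^*)^m\cup\beta\,(k^*)^m.
\end{equation}
\end{pro}

\begin{proof}
If $\dim A=2$, then over $\ka$ the variety $Y$ is a point. So $m=1$, and $A$ acts simply transitively on a dense open subset of $X$. This subset has a $k$-point, because $X$ is $k$-rational and $k$ is infinite. The orbit map of this point conjugates $\phi$ to the translation by $g$. The conjugacy criterion follows from Lemma~\ref{Lem:G}.

If $A$ is $\Ga$ or $\Gm$, then $k(Y)=k(t)$ by L\"uroth's theorem, so $\sigma\in\PGL(2,k)$. Proposition~\ref{Pro:Split} gives the two conjugacy criteria, and also the normal form when $A=\Ga$.

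Let $A=\Gm$. Since $\prod c\circ\sigma^i$ is constant, the coefficients of $\dv(c)$ have sum zero on each $\sigma$-orbit of closed points. Hence $\dv(c)=\sigma^*D-D$ for some divisor $D$ on $\p^1_k$. Let $D$ be the divisor of a homogeneous rational function $Q(v)$ of degree $j$. Then $c=c_0\,(Q\circ s)/Q$ with $c_0\in k^*$, and so $\gamma=c_0^m\beta^j$. As $\beta^2=(\det s)^m$, this proves \eqref{eq:gamma}. By Proposition~\ref{Pro:Split}, the map $\phi$ is conjugate to $(\sigma(t),\alpha y)$ if $\gamma=\alpha^m$, and to the linear map $\alpha s$ if $\gamma=\alpha^m\beta$.

Conversely, the listed maps are elliptic, with the expected group $A$. They act on $k$-rational surfaces, since tori of dimension at most two are $k$-rational \cite{Vo}.
\end{proof}

\subsection{Rational conic bundles}

In the remaining case the orbits of $A$ form a pencil of conics, and we need to bound its degenerate members. Over an imperfect field, the natural model of this pencil may be regular without being smooth. We therefore prove the required case of Iskovskikh's theorem for regular surfaces. The general Sarkisov theory of these surfaces is developed in \cite{BFSZ}.

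Intersection numbers and Euler characteristics are computed over $k$. We use Riemann--Roch, adjunction, the factorisation of birational maps into blow-ups of closed points, and Castelnuovo's contractibility criterion. All of these hold for regular projective surfaces over any field; see \cite{Li} for the last two.

A \emph{conic bundle} will be a regular projective surface $S$ of Picard number $2$ with a morphism $\pi\colon S\to\p^1_k$ such that $\pi_*\mathcal O_S=\mathcal O_{\p^1}$ and $K_S\cdot f<0$. Here $f$ is the class of the fibre over a $k$-point.

\begin{lem}\label{Lem:Isk}
If $S$ is a conic bundle and $K_S^2$ is even and at most $4$, then $S$ is not $k$-rational.
\end{lem}

\begin{proof}
Suppose that $S$ is $k$-rational, and put $\kappa=K_S^2$. Then $\chi(\mathcal O_S)=1$, and $\Pic(S)$ is free of rank $2$.

We first determine $\Pic(S)$. The generic fibre $C$ has a canonical class of negative degree. So it has arithmetic genus $0$, we have $K_S\cdot f=-2$, and the degree embeds $\Pic(C)$ into $\z$. All fibres are irreducible, since the Picard number is $2$. If the fibre over a closed point $z$ is $j\Gamma$, adjunction shows that $K_S\cdot\Gamma=-2[k(z):k]/j$ is a multiple of $2[k(z):k]$, so $j=1$. It follows that $\Pic(S)/\z f=\Pic(C)$. If $C$ had a divisor of degree $1$, then $\pi$ would have a section $D$. Adjunction on $D$ would give $K_S=-2D+(D^2-2)f$, and so $\kappa=8$. Therefore
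$$\Pic(S)=\z K_S\oplus\z f.$$

A birational map $S\dashrightarrow\p^2$ is given by a net without fixed part, of class $H=-aK_S+bf$, where $a=\frac12H\cdot f\ge1$. Among all conic bundles with $K_S^2=\kappa$ and all such maps, choose one for which $a$ is minimal, and then $H^2$ is minimal.

We claim that the net has multiplicity at most $a$ at each point. Suppose that it has multiplicity $\mu>a$ at a point $x$ of the fibre $\Gamma$ over $z$, and put $e=[k(z):k]$. Then
$$2ae=H\cdot\Gamma\ge\mu\cdot\mathrm{mult}_x(\Gamma)\cdot[k(x):k],$$
so $\mathrm{mult}_x(\Gamma)=1$ and $k(x)=k(z)$. On the blow-up of $x$, the strict transform of $\Gamma$ has self-intersection $-e$ and canonical degree $-e$, so it can be contracted. The result is a conic bundle with the same $\kappa$ and $a$, on which the net has self-intersection $H^2-e\mu^2+e(2a-\mu)^2<H^2$. This proves the claim.

Multiplicities do not increase at infinitely near points. If the base-points have degrees $e_i$ and multiplicities $\mu_i$, the Noether equalities thus give
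$$H^2-1=\sum e_i\mu_i^2\le a\sum e_i\mu_i=a(-K_S\cdot H-3).$$
Hence $2ab=H\cdot(H+aK_S)\le1-3a$, and $b<0$. Since $H^2=a^2\kappa+4ab$ is positive, $\kappa$ is $2$ or $4$. The class $f'=-\frac4\kappa K_S-f$ is therefore integral and primitive. It satisfies
$$f'^2=0,\qquad K_S\cdot f'=-2,\qquad f\cdot f'>0.$$
As $(K_S-f')\cdot f<0$, Riemann--Roch yields $h^0(f')\ge2$.

Let us check that $f'$ is nef. Suppose that an integral curve $D=-iK_S-jf$ satisfies $D\cdot f'<0$. It is not a fibre, so $D\cdot f>0$ and $i\ge1$. We have $D^2=2(D\cdot f)(D\cdot f')/(f\cdot f')<0$. We also have $K_S\cdot D<0$, because $-aK_S=H-bf$. Both numbers are multiples of $h^0(\mathcal O_D)$, and by adjunction their sum is at least $-2h^0(\mathcal O_D)$. So $D^2=K_S\cdot D$, which reads
$$\kappa\, i(i+1)=2j(2i+1).$$
This is impossible, since $2i+1>1$ is prime to $\kappa\, i(i+1)$.

The moving part and the fixed part of $|f'|$ are now both orthogonal to $f'$, so they are multiples of $f'$. Hence there is no fixed part and, as $f'^2=0$, no base-point. By Stein factorisation and L\"uroth's theorem, $|f'|$ defines a second conic bundle structure on $S$. Its fibre class is $f'$, since $K_S\cdot f'=-2$. But $H\cdot f'=2a+b\,f\cdot f'<2a$, which contradicts the minimality of $a$.
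\end{proof}

Fix a separable quadratic extension $L/k$. A closed point of $\p^1_k$ is \emph{inert} if it has only one preimage in $\p^1_L$. For instance, all $k$-points are inert. For $P\in k(t)^*$, let $\Delta(P)$ be the set of inert points at which $P$ has odd order. It depends only on the class of $P$ modulo $\N(L(t)^*)$.

\begin{lem}\label{Lem:Two}
Assume that $k$ is infinite and that the surface $\N(y)=P(t)$ is $k$-rational. After a change of coordinate on $\p^1_k$ and multiplication of $P$ by a norm, we have $P=q(1,t)$ with $q$ as in the introduction.
\end{lem}

\begin{proof}
Choose the coordinate so that $\infty\notin\Delta(P)$. Squares are norms, and so are the monic irreducible polynomials which are not inert. We may thus assume that $P$ is a squarefree polynomial whose factors are all inert. Its degree $\delta$ is even. Let $q(v)$ be its homogenisation, and let $S\to\p^1$ be the surface
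$$\N(u)=q(v)z^2$$
in the $\p^2$-bundle where $u=(u_1,u_2)$ has weight $\delta/2$ and $z$ has weight $0$ with respect to $v$.

The projection is smooth away from the points where $u=0$ and $q(v)=0$. At these points $S$ is regular, because $q$ is squarefree. The degenerate fibres, given by $\N(u)=0$, are integral because they lie over inert points. So $S$ is a conic bundle.

The curve $B=\{z=0\}$ is isomorphic to $\p^1_L$, and $B\cdot f=2$. It is disjoint from $\{u_1=0\}$, whose class is $B+\frac\delta2f$, so $B^2=-\delta$. The class $K_S+B$ is trivial on the generic fibre, and adjunction on $B$ gives $K_S+B=-2f$. Hence $K_S^2=8-\delta$, and Lemma~\ref{Lem:Isk} shows that $\delta\in\{0,2\}$.

The $k$-points of $S$ are dense, so some non-zero value of $q$ is a norm. After dividing by it, $q$ represents $1$. If $\delta=0$, then $q=1$. If $\delta=2$, then $q$ is equivalent to the norm form of a two-dimensional algebra $E$. This algebra is reduced since $q$ is squarefree, and is not isomorphic to $L$ since the zeros of $q$ are inert.
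\end{proof}

\subsection{Twisted rotations}\label{Sub:Rot}

We now fix an identification $A=T_L$. By L\"uroth's theorem, the field of $A$-invariants is $k(t)$. By Proposition~\ref{Pro:Split} over $L$, we have $L(X)=L(t,y)$, where $y$ has \emph{weight one}: $y(a\cdot x)=a\,y(x)$ for $a\in T_L$. The function $P=y\bar y$ is invariant, so it belongs to $k(t)^*$. Thus $X$ is birational to the surface $\N(y)=P(t)$, on which
$$\phi(t,y)=(\sigma(t),c(t)y),\qquad \N(c)=\frac{P\circ\sigma}{P},\qquad\prod_{i=0}^{m-1}c\circ\sigma^i=\gamma.$$
Here $c\in L(t)^*$, and $\sigma\in\PGL(2,k)$ has order $m$. The other functions of weight one are the $hy$ with $h\in L(t)^*$. Replacing $y$ with $hy$ has the effect
\begin{equation}\label{eq:move}
(P,c)\longmapsto\Big(\N(h)P,\ c\cdot\frac{h\circ\sigma}{h}\Big).
\end{equation}
We attach to $\phi$ three invariants which do not depend on $y$.

\smallskip
\noindent\emph{The class of $P$.} This is the class $[P]\in k(t)^*/\N(L(t)^*)$. It is preserved by $\sigma$, and so is the set $\Delta=\Delta(P)$.

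\smallskip
\noindent\emph{The set $\Sigma$.} Call a $\sigma$-orbit $O$ of closed points of $\p^1_L$ \emph{special} if conjugation preserves $O$ and fixes none of its points. Let $e\in L(t)^*$ be such that $\N(e)$ is a unit at the points of $O$. Then $\ord_{\bar p}(e)=-\ord_p(e)$ for $p\in O$, so we can define
$$\nu_O(e)=\sum_{\{p,\bar p\}\subset O}\ord_p(e)\ \in\z/2\z,$$
with one term for each pair. This is additive in $e$, and $\nu_O(e\circ\sigma)=\nu_O(e)$.

By \eqref{eq:move} we can choose $y$ so that $P$ is a unit on $O$, and then $\nu_O(c)$ is defined. Two such choices differ by a function $h$ whose norm is a unit on $O$, so they give the same value. We let $\Sigma$ be the finite set of special orbits for which this value is $1$.

\smallskip
\noindent\emph{The multipliers.} Assume that $m>1$, and let $x$ be an inert point lying under a fixed point of $\sigma$ in $\p^1(\ka)$. Choose $y$ so that $\ord_x(P)\in\{0,1\}$. Then $c$ is a unit at $x$, because $\N(c)$ is. The \emph{multiplier} at $x$ is
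$$\varepsilon_x=c(x)\in(L\otimes_kk(x))^*.$$
Two choices of $y$ differ by a unit $h$ at $x$, and $(h\circ\sigma)/h$ takes the value $1$ there. So $\varepsilon_x$ is well defined.

If $s\in\GL(2,k)$ lifts $\sigma$, the fixed scheme of $\sigma$ is the spectrum of $k[s]$. There is therefore at least one multiplier, unless $m=1$ or $k[s]\simeq L$.

\begin{lem}\label{Lem:Cocycle}
Let $e\in L(t)^*$ be such that $\N(e)$ and $\prod_{i=0}^{m-1}e\circ\sigma^i$ are constant. Let $R$ be a squarefree form with one zero in each special orbit $O$ such that $\nu_O(e)=1$, and no other zero. Then there are $h\in L(t)^*$ and $c_0\in L^*$ such that
$$\N(h)=1,\qquad e\cdot\frac{h\circ\sigma}{h}=c_0\,\frac{R}{\bar R}.$$
\end{lem}

\begin{proof}
Call a divisor $Z$ on $\p^1_L$ \emph{antisymmetric} if $\bar Z=-Z$. Such a divisor is the divisor of the function $h=Q/\bar Q$ of norm $1$, where $Q$ is a form defining the positive part of $Z$. It thus suffices to write the antisymmetric divisor $D=\dv(R/\bar R)-\dv(e)$ as $\sigma^*Z-Z$ with $Z$ antisymmetric. No point of the support of $D$ is fixed by conjugation, so there are two kinds of orbits to consider.

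If $\bar O\ne O$, the coefficients of $D$ on $O$ have sum zero, since $\prod e\circ\sigma^i$ is constant. Hence $D|_O=\sigma^*Z_O-Z_O$ with $Z_O$ supported on $O$. On $O\cup\bar O$ we take $Z=Z_O-\bar Z_O$.

If $O$ is special, it has an even number $2j$ of points, and conjugation acts on it as $\sigma^j$. The antisymmetric divisors supported on $O$ form a module isomorphic to $\z[\xi]/(\xi^j+1)$, where $\xi$ acts as $\sigma^*$. Its quotient by the image of $\xi-1$ is $\z/2\z$, and the quotient map is the sum which defines $\nu_O$. By the choice of $R$, the divisor $D|_O$ maps to $0$.
\end{proof}

\begin{pro}\label{Pro:Normal}
If $A=T_L$, then $\phi$ is conjugate to a twisted rotation \eqref{eq:rot} for which the zeros of $R$ represent the orbits in $\Sigma$. Conversely, a twisted rotation of infinite order defines an elliptic element of $\Bir(\p^2_k)$ with $A=T_L$, and its set $\Sigma$ consists of the orbits of the zeros of $R$.
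\end{pro}

\begin{proof}
By Lemma~\ref{Lem:Two} we can work on $S_q$, with $t=v_1/v_0$ and $y=u/v_0^d$, where $d=\frac12\deg q$. Let $s$ be a lift of $\sigma$. Since $\sigma$ preserves $\Delta$, which is the set of zeros of $q$, we have $q\circ s=\mu q$ with $\mu\in k^*$. In homogeneous coordinates,
$$\phi(v,u)=(s(v),e(v)u),\qquad e=c\cdot\Big(\frac{v_0\circ s}{v_0}\Big)^d.$$
Here $\N(e)=\mu$, and $\prod e\circ\sigma^i$ is constant. The zeros of $q$, $v_0$ and $v_0\circ s$ are inert, so they avoid the special orbits. Hence $\Sigma$ is the set of special orbits $O$ with $\nu_O(e)=1$. Lemma~\ref{Lem:Cocycle} provides a change of variable $u\mapsto hu$ which preserves $S_q$ and puts $\phi$ in the form \eqref{eq:rot}, with $\N(c_0)=\mu$.

Conversely, $S_q$ is $k$-rational: it is either $\p^1\times T_L$ or a geometrically integral quadric with the smooth $k$-point $(1,1)\in E\times L$. For a map \eqref{eq:rot}, the function $\prod_{i=0}^{m-1}(R/\bar R)\circ\sigma^i$ has trivial divisor, since each zero of $R$ lies in the same orbit as its conjugate. So $\phi^m(v,u)=(v,\gamma u)$ for some $\gamma\in T_L(k)$, and $\phi$ is elliptic. If it has infinite order, the powers of $\gamma$ are dense in $T_L$. The set $\Sigma$ is computed as above, with $e=c_0R/\bar R$.
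\end{proof}

This completes the proof of Theorem~\ref{ThmA}. For a map \eqref{eq:rot}, the multiplier at an inert fixed point, given by an eigenvector $v$ of $s$ with eigenvalue $\lambda$, is $c_0R(v)/(\lambda^d\bar R(v))$.

\begin{eg}
Let $k=\R$, so that $L=\C$. The surface $S_q$ is the torus $|u|^2=1$ or the sphere $|u|^2=1-t^2$. Special orbits exist only if $\sigma$ exchanges the two half-planes of $\C\setminus\R$. In that case $\sigma$ is conjugate to $t\mapsto-t$, and the special orbits are the pairs $\{\pm\mathbf ib\}$ with $b>0$. On the sphere, $\sigma$ preserves the interval $[-1,1]$, so it is the identity or a reflection of this interval. Up to conjugacy, the real twisted rotations are thus the following, with $|c_0|=1$:
\begin{itemize}
\item $(\sigma(t),c_0u)$ on the torus, and $(t,c_0u)$ on the sphere;
\item $\displaystyle\Big(-t,\ c_0\prod_{j=1}^\ell\frac{t-\mathbf ib_j}{t+\mathbf ib_j}\,u\Big)$ on either surface, with $\ell\ge0$ and $0<b_1<\dots<b_\ell$.
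\end{itemize}
\end{eg}

\subsection{Conjugacy classes and centralisers}

The isomorphisms $T_L\to T_{L'}$ are those induced by the $k$-isomorphisms $L\to L'$. In view of Lemma~\ref{Lem:G}, the next statement finishes the proof of Theorem~\ref{ThmB}.

\begin{pro}\label{Pro:Conj}
Let $\phi,\phi'$ be elliptic maps of the plane with $A=A'=T_L$, and let $\eta\in\PGL(2,k)$. There is a $T_L$-equivariant conjugacy from $\phi$ to $\phi'$ which induces $\eta$ on the base if and only if $\gamma=\gamma'$ and $\eta$ carries $\sigma$, $[P]$, $\Sigma$ and the multipliers of $\phi$ to those of $\phi'$.
\end{pro}

\begin{proof}
The conditions are necessary, since the invariants do not depend on the function of weight one.

Assume that they hold. After changing $t$ and $y$, we may suppose that $\eta=\mathrm{id}$, $\sigma=\sigma'$ and $P=P'$. The function $e=c/c'$ satisfies $\N(e)=1$ and $\prod e\circ\sigma^i=1$. It is unchanged when the same substitution \eqref{eq:move} is applied to both maps. Hence $\Sigma=\Sigma'$ implies that $\nu_O(e)=0$ for every special orbit $O$. By Lemma~\ref{Lem:Cocycle}, we can modify $c$ by \eqref{eq:move}, without changing $P$, so that $e$ becomes a constant. Then $e^m=1$.

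If $m=1$, we are done. If there is a multiplier, then $e=\varepsilon_x/\varepsilon'_x=1$. In the remaining case $k[s]\simeq L$, so there is a linear form $l$ over $L$ with $l\circ s=\lambda l$ and $\bar l\circ s=\bar\lambda\bar l$. The ratio $\lambda/\bar\lambda$ has the same order $m$ as $\sigma$, so $e=(\lambda/\bar\lambda)^{-j}$ for some $j$. The substitution \eqref{eq:move} with $h=(l/\bar l)^j$ then preserves $P$ and transforms $c$ into $c'$.
\end{proof}

\begin{cor}\label{Cor:Cent}
Let $\mathrm C(\phi)$ be the centraliser of $\phi$ in $\Bir(\p^2_k)$. In type $(1)$, we have $\mathrm C(\phi)=A(k)$. In the other types there is an exact sequence
$$1\to A\big(k(t)^\sigma\big)\to\mathrm C(\phi)\to\Lambda\to1.$$
In types $(2)$ and $(3)$, the group $\Lambda$ is the centraliser of $\sigma$ in $\PGL(2,k)$. In type $(4)$, it is the subgroup of this centraliser which preserves $[P]$, $\Sigma$ and the multipliers.
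\end{cor}

\begin{proof}
By Lemma~\ref{Lem:G}, an element of $\mathrm C(\phi)$ commutes with $G$. In type (1) it is therefore a translation. In the other types it acts on $k(t)$, and the possible actions are given by Propositions~\ref{Pro:Split} and~\ref{Pro:Conj}. If it acts trivially on $k(t)$, it is an automorphism of the generic $A$-torsor, that is, an element of $A(k(t))$. Such an element commutes with $\phi$ if and only if it is $\sigma$-invariant.
\end{proof}

\section{Applications}

\subsection{Linearisable maps}

For a finite commutative $k$-algebra $B$, we write $B^\times$ for its group of units, viewed as an algebraic group over $k$.

\begin{pro}\label{Pro:Lin}
An elliptic element of infinite order of $\Bir(\p^2_k)$ is linearisable if and only if, according to its type:
\begin{enumerate}
\item $A\simeq\Gm\times\Ga$, or $A\simeq B^\times/\Gm$ for an \'etale $k$-algebra $B$ of degree $3$;
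\item $\sigma$ fixes a point of $\p^1(k)$;
\item $\gamma\in\beta\,(k^*)^m$, with $\beta$ as in Proposition~$\ref{Pro:Easy}$;
\item $\Sigma$ is empty, and $\Delta$ consists of two $k$-points, both fixed by $\sigma$.
\end{enumerate}
\end{pro}

\begin{proof}
Assume that the condition holds. In type (1), the group $A$ acts affinely on $\A^2$ or linearly on $\p(B)$. In type (2), we may take $\sigma$ to be affine. In type (3), the normal form is linear by the proof of Proposition~\ref{Pro:Easy}. In type (4), we may take $q=v_0v_1$, with $s$ diagonal and $R$ constant. Then $y=u/v_0$ is a birational map from $S_q$ to the plane $L$, and it conjugates $\phi$ to multiplication by an element of $L^*$.

Conversely, let $\phi$ be given by $M\in\GL(3,k)$. We distinguish three cases, according to the characteristic polynomial of $M$.

Suppose that it splits over $k$. If $M$ has a single Jordan block, then $k$ has characteristic zero, since $\phi$ has infinite order. In suitable coordinates $\phi=(x+y,y+1)$, and this map is conjugate to $(x,y+1)$ by $(x-\frac12y(y-1),y)$, as noted in \cite{Bl06}. So for every Jordan form, $\phi$ is conjugate to a translation of $H=\Gm^2$ or $H=\Gm\times\Ga$. If $A=H$, condition (1) holds. Otherwise $A$ is split, and $\sigma$ is a translation of $H/A$, which is $\Gm$ or $\Ga$. Thus $\sigma$ fixes a $k$-point, which gives (2). It also gives (3): the matrix $s$ has an eigenvalue in $k$, so $\beta\in(k^*)^m$, and we apply \eqref{eq:gamma}.

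Suppose that it has an irreducible quadratic factor. Then $\phi$ is a translation of $E^\times=(E\times k)^\times/\Gm$, for a quadratic field extension $E$. There are three possibilities. If $A=E^\times$, then $E$ is separable by Lemma~\ref{Lem:G}, and (1) holds. If $A=\Gm$, then (3) holds. Otherwise $E$ is separable and $A=T_E$. The coordinate $y\in E$ then has weight one, with $t=\N(y)$ and $\phi(t,y)=(\N(g)t,gy)$. So $P=t$ and $c$ is constant, and (4) holds.

Suppose finally that it is irreducible. The cubic field $B=k[M]$ is separable, since otherwise $M^3$ would be scalar. The map $\phi$ is a translation of $B^\times/\Gm$. This torus has no one-dimensional subtorus, because some element of the Galois group acts on its characters with order $3$. Hence $A=B^\times/\Gm$.
\end{proof}

\begin{lem}\label{Lem:Inf}
If $k$ is not algebraic over a finite field, then $T_L(k)$ has an element of infinite order.
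\end{lem}

\begin{proof}
The extension $L/k$ is obtained from an extension $L_0/k_0$, where $k_0\subset k$ is infinite and finitely generated. The group $T_{L_0}(k_0)\simeq L_0^*/k_0^*$ is infinite, whereas $L_0$ contains only finitely many roots of unity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmC}]
If $k$ is algebraic over a finite field, all elliptic maps have finite order. We now exclude this case.

Assume that $k$ has no quadratic extension. Then one-dimensional tori are split, and type (4) does not occur. Every $s\in\GL(2,k)$ has an eigenvalue in $k$, so conditions (2) and (3) of Proposition~\ref{Pro:Lin} always hold. On the characters of a two-dimensional torus, the Galois group acts through a finite subgroup of $\GL(2,\z)$ with no subgroup of index $2$. Such a group is trivial or of order $3$, and the subgroups of order $3$ are all conjugate. The torus is therefore $B^\times/\Gm$, where $B$ is $k^3$ or a cyclic cubic extension. So condition (1) holds too.

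If $k$ has a separable quadratic extension $L$, take $\gamma\in T_L(k)$ of infinite order. The map $(t,\gamma u)$ of $\p^1\times T_L$ has $\Delta=\emptyset$, so it is not linearisable. If $k$ has an inseparable quadratic extension $k(\sqrt\beta)$, take $\alpha\in k^*$ of infinite order. The map $(\beta/t,\alpha y)$ has $m=2$ and $\gamma=\alpha^2\notin\beta(k^*)^2$, so it is not linearisable.
\end{proof}

\subsection{Elliptic maps which require a large Picard number}

Let $k$ be as in Theorem~\ref{ThmD}, with separable quadratic extension $L$. Fix $c_0\in T_L(k)$ of infinite order. Choose $p_1,\dots,p_\ell\in L$ with $p_i+\bar p_i=1$, such that the $2\ell$ elements $p_i,\bar p_i$ are distinct. On $\p^1\times T_L$, consider the twisted rotation
\begin{equation}\label{eq:ex}
\phi(t,u)=\Big(1-t,\ c_0\prod_{i=1}^\ell\frac{t-p_i}{t-\bar p_i}\,u\Big).
\end{equation}
Its square is $(t,c_0^2u)$, whatever the $p_i$. By Theorem~\ref{ThmB}, two such maps can be conjugate only if their sets $\{p_i,\bar p_i\}_i$ are equivalent under $\PGL(2,k)$. The square roots of a single elliptic map thus have conjugacy classes depending on arbitrarily many parameters. The following result proves Theorem~\ref{ThmD}.

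\begin{pro}\label{Pro:Picard}
If the map \eqref{eq:ex} is conjugate to an automorphism of a smooth projective $k$-surface $S$, then the Picard number $\rho$ of $S_{\ka}$ is at least $2\ell$.
\end{pro}

\begin{proof}
We work over $\ka$, where the function field is $\ka(t,u)$. The function $t$ defines a pencil on $S$ without fixed part. Let $n_z\ge1$ be the number of components of its member over $z\in\p^1(\ka)$. Let $S'\to S$ be the minimal resolution of its base-points; the automorphism $\phi$ lifts to $S'$.

The generic fibre of $S'\to\p^1$ is a projective line, on which $\phi^2$ has only the two periodic points $u=0$ and $u=\infty$. As $\phi^2$ permutes the exceptional curves of $S'\to S$, the number $h$ of those which dominate $\p^1$ is at most $2$. The Picard number of $S'$ is $2$ plus the sum, over all fibres, of the number of components minus one. Subtracting the number of exceptional curves, we find
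$$\rho=2-h+\sum_z(n_z-1)\ge\sum_z(n_z-1).$$
Since $\phi$ exchanges the members over $p_i$ and $\bar p_i$, it suffices to show that $n_p\ge2$ for each $p=p_i$.

Suppose that the member over $p$ is $\mu\Gamma$, with $\Gamma$ irreducible. Then the member over $\bar p$ is $\mu\Gamma'$, where $\Gamma'=\phi(\Gamma)$, and
$$\ord_{\Gamma'}(u)=\ord_\Gamma(\phi^*u)=\ord_\Gamma(u)+\mu.$$
The surface $S$ is defined over $k$, so $\Gamma'$ is also the image of $\Gamma$ under an automorphism of $\ka/k$ which extends the conjugation of $L$. This automorphism sends the function $u$ to $\bar u=1/u$, so $\ord_{\Gamma'}(u)=-\ord_\Gamma(u)$. Hence $\mu$ is even.

The divisor $\mu(\Gamma-\Gamma')$ of $(t-p)/(t-\bar p)$ is thus divisible by $2$. The Picard group of a rational surface has no torsion, so this function is a square in $\ka(t,u)$, which is absurd.
\end{proof}

\begin{thebibliography}{BFSZ}

\bibitem[BFSZ]{BFSZ} F. Bernasconi, A. Fanelli, J. Schneider, S. Zimmermann, \emph{Explicit Sarkisov program for regular surfaces over arbitrary fields and applications}, preprint, 2024.

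\bibitem[Bl06]{Bl06} J. Blanc, \emph{Conjugacy classes of affine automorphisms of $\mathbb K^n$ and linear automorphisms of $\p^n$ in the Cremona groups}, Manuscripta Math. 119 (2006), 225--241.

\bibitem[Bl11]{Bl11} J. Blanc, \emph{Elements and cyclic subgroups of finite order of the Cremona group}, Comment. Math. Helv. 86 (2011), 469--497.

\bibitem[BD]{BD} J. Blanc, J. D\'eserti, \emph{Degree growth of birational maps of the plane}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 14 (2015), 507--533; arXiv:1109.6810.

\bibitem[BF]{BF} J. Blanc, J.-P. Furter, \emph{Topologies and structures of the Cremona groups}, Ann. of Math. (2) 178 (2013), 1173--1198.

\bibitem[Is]{Is} V. A. Iskovskikh, \emph{Factorization of birational maps of rational surfaces from the viewpoint of Mori theory}, Russian Math. Surveys 51 (1996), 585--652.

\bibitem[Li]{Li} J. Lipman, \emph{Rational singularities, with applications to algebraic surfaces and unique factorization}, Publ. Math. IH\'ES 36 (1969), 195--279.

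\bibitem[Po]{Po} V. L. Popov, \emph{Some subgroups of the Cremona groups}, in Affine algebraic geometry, World Scientific, 2013; arXiv:1110.2410.

\bibitem[RZ]{RZ} M. F. Robayo, S. Zimmermann, \emph{Infinite algebraic subgroups of the real Cremona group}, Osaka J. Math. 55 (2018), 681--712.

\bibitem[Ro]{Ro} M. Rosenlicht, \emph{Some basic theorems on algebraic groups}, Amer. J. Math. 78 (1956), 401--443.

\bibitem[SZ]{SZ} J. Schneider, S. Zimmermann, \emph{Algebraic subgroups of the plane Cremona group over a perfect field}, \'Epijournal G\'eom. Alg\'ebrique 5 (2021).

\bibitem[Su]{Su} H. Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. 14 (1974), 1--28.

\bibitem[Vo]{Vo} V. E. Voskresenski\u\i, \emph{Algebraic groups and their birational invariants}, Transl. Math. Monogr. 179, Amer. Math. Soc., 1998.

\bibitem[We]{We} A. Weil, \emph{On algebraic groups of transformations}, Amer. J. Math. 77 (1955), 355--391.

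\bibitem[Za]{Za} O. Zariski, \emph{On Castelnuovo's criterion of rationality $p_a=P_2=0$ of an algebraic surface}, Illinois J. Math. 2 (1958), 303--315.

\end{thebibliography}

\end{document}
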